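\documentclass{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\renewcommand{\S}{{\mathbb{S}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\CP}[1]{{\C\mathbb{P}^{#1}}}
\newcommand{\CPbar}{{\overline{\C\mathbb{P}}{}^2}}
\newcommand{\g}{{\mathfrak{g}}}
\newcommand{\h}{{\mathfrak{h}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\pairing}[2]{{\langle{#1},{#2}\rangle}}
\newcommand{\abs}[1]{{\lvert #1\rvert}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

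\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{bookexample}{Example~\ref{ex:books}}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\begin{document}

\title{Free contact $G$-manifolds and holomorphic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let a compact connected non-abelian Lie group $G$ act freely on a closed contact manifold with orbit space $B$. Apart from a Boothby--Wang construction for $\SU(2)$ and $\SO(3)$, we prove that the rational cohomology of $\pi_1(B)$ pulls back trivially to $B$ in all degrees above $\dim B-\dim G+1$. If some orbit is isotropic, the bound improves to $\dim B-\dim G$, which is sharp. Thus invariant contact structures violate the existence $h$-principle for every such group. It also follows that no contact structure on $\T^{2m}\times\S^3$, $m\ge2$, has a non-abelian compact connected symmetry group.

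  In dimension $7$ we classify the free contact $\SU(2)$- and $\SO(3)$-manifolds. The orbit space is either symplectic or a connected sum of copies of $\S^1\times\S^3$ and $\CPbar$, and in the second case four integers form a complete set of invariants. In particular, a free $\SU(2)$-action on a homotopy $7$-sphere preserves a contact structure only if it is linear.
\end{abstract}

\maketitle

A contact manifold with a free action of $\SU(2)$ or $\SO(3)$ splits into two parts. The isotropic orbits lie over a contact manifold $N$, which has codimension $3$ in the orbit space $B$. The other orbits are determined by the cross-section, which gives a symplectic form on $B\setminus N$. This form blows up along $N$, but the small $2$-spheres linking $N$ keep area $1$ or $2$. We make these spheres holomorphic and follow them through the whole of $B$.

Applied to a root subgroup, this gives an obstruction to invariant contact structures for every compact connected non-abelian group and in every dimension (Theorem~\ref{thm:main}). Over an aspherical base, it shows that the only invariant contact structures on principal bundles are those that come from symplectic forms on the base. When $B$ has dimension $4$, the spheres form a ruling and lead to a classification (Theorem~\ref{thm:seven}). As in Niederkr\"uger's classification in dimension $5$ \cite{Nie}, one of the invariants counts Dehn twists.

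\setcounter{section}{-1}
\section{Notation}

Throughout, $G$ is a compact connected Lie group, and its Lie algebra $\g$ carries an invariant inner product. A \textbf{root subgroup} of $G$ is the connected $3$-dimensional subgroup attached to a root of a maximal torus. It is isomorphic to $\SU(2)$ or $\SO(3)$. Only $\SU(2)$ occurs if, for example, $G$ is simply connected or $G=\U(n)$.

We write $\S^1=\R/\Z$, so the curvature form of a circle bundle has integral periods. Cohomology has rational coefficients unless stated otherwise. A \textbf{$2$-type} is a connected CW complex $K$ with $\pi_i(K)=0$ for all $i\ge3$. Contact structures are cooriented, and contactomorphisms preserve the coorientation.

\section{Preliminaries}

\begin{defi}
  A \textbf{free contact $G$-manifold} is a closed connected manifold $M$ with a free $G$-action and an invariant contact structure. By averaging, the structure has an invariant contact form $\alpha$. The \textbf{moment map} $\mu:M\to\g^*$ is defined by $\pairing{\mu}{\eta}=\alpha(\eta_M)$, where $\eta_M$ is the vector field generated by $\eta\in\g$. The orbits in $\mu^{-1}(0)$ are called \textbf{isotropic}.
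\end{defi}

Cartan's formula gives
\begin{equation}\label{eq:moment}
  \iota_{\eta_M}d\alpha=-d\pairing{\mu}{\eta}\;.
\end{equation}

\begin{lemma}\label{lem:fibration}
  Let $M$ be a free contact $G$-manifold with $\dim G\ge2$. Then $0$ is a regular value of $\mu$, and $\mu/\abs{\mu}$ is a fibre bundle from $M\setminus\mu^{-1}(0)$ onto the unit sphere of $\g^*$. It has a complete invariant Ehresmann connection. Its fibres are non-compact if $\mu^{-1}(0)\ne\emptyset$.
\end{lemma}
\begin{proof}
  The action on the symplectization is free and Hamiltonian, so its moment map $e^t\mu$ is a submersion. The $t$-derivative of this map is radial and vanishes over $\mu^{-1}(0)$. Hence $0$ is a regular value of $\mu$, and $\mu/\abs\mu$ is a submersion.

  A neighborhood of $\mu^{-1}(0)$ is equivariantly diffeomorphic to $\mu^{-1}(0)\times\{\nu\in\g^*:\abs\nu<\epsilon\}$, with $\mu=\nu$. Choose an invariant connection that, near $\mu^{-1}(0)$, is tangent to the spheres $\{z\}\times\{\abs\nu=\mathrm{const}\}$. Horizontal curves then stay in compact sets, so the connection is complete. The last claim is visible in the same neighborhood.
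\end{proof}

Let $H$ be $\SU(2)$ or $\SO(3)$, and fix a maximal torus $\S^1\subset H$. Let $\zeta\in\h^*$ be the $\S^1$-invariant covector that takes the value $1$ on the generator of $\S^1$. Up to sign, the circle bundle $H\to\S^2$ has Euler number
$$
d=1\quad\text{for }\SU(2),\qquad d=2\quad\text{for }\SO(3)\;.
$$
For a free contact $H$-manifold put
$$
Z=\mu^{-1}(0),\qquad N=Z/H,\qquad R=\mu^{-1}(\R_{>0}\,\zeta),\qquad X=R/\S^1\;.
$$
The manifold $R$ is the \textbf{cross-section}. We have $M\setminus Z=H\times_{\S^1}R$ and $X=(M/H)\setminus N$. Let $r$ be the invariant function on $M$ that satisfies $\mu=r\zeta$ on $R\cup Z$. The next lemma is the cross-section theorem \cite{Willett,Nie} in the form that we need.

\begin{lemma}\label{lem:cross}
  The form $\theta=r^{-1}\alpha|_R$ is a connection on $R\to X$, and its curvature $\omega$ is symplectic. Conversely, a connection with symplectic curvature on a circle bundle $R\to X$, together with a positive function $r$ on $X$, defines an invariant contact form on $H\times_{\S^1}R$.
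\end{lemma}
\begin{proof}
  The pull-back of $\alpha$ to $H\times R$ under the action is
  \begin{equation}\label{eq:flowout}
    r\,\bigl(\theta+\pairing{\zeta}{g^{-1}dg}\bigr)\;.
  \end{equation}
  The form in brackets is a connection on the circle bundle $H\times_{\S^1}R\to\S^2\times X$. Its curvature is the sum of $\omega$ and an area form on $\S^2$. It is therefore a contact form exactly when $\omega$ is symplectic.
\end{proof}

\begin{defi}
  A free contact $H$-manifold is of \textbf{Boothby--Wang type} if $Z=\emptyset$. By Lemma~\ref{lem:cross}, these manifolds correspond to the prequantization bundles over closed connected integral symplectic manifolds.
\end{defi}

\section{Free contact $G$-manifolds}

Invariant contact structures on circle bundles over surfaces were classified by Lutz \cite{Lutz}. In higher dimensions they exist in abundance. By Ding and Geiges \cite{DG} and Breen \cite{Breen}, every circle bundle over a closed stably almost complex manifold of even dimension has one. Bourgeois \cite{Bourgeois} constructed $\T^2$-invariant contact structures on $Y\times\T^2$ for every closed contact manifold $Y$. Without symmetry, every almost contact structure can be deformed to a contact structure \cite{BEM}. For non-abelian groups, the $5$-dimensional $\SO(3)$-manifolds were classified in \cite{Nie}. There the isotropic orbits are all singular, and the method does not reach the $3$-dimensional isotropic orbits that appear from dimension $7$ on.

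\begin{theorem}\label{thm:main}
  Let $G$ be non-abelian and let $M$ be a free contact $G$-manifold with orbit space $B$. Let $f:B\to K$ be a map to an aspherical CW complex, and consider $f^*:H^k(K)\to H^k(B)$.
  \begin{enumerate}
  \item If $M$ has an isotropic orbit, then $f^*=0$ for all $k>\dim B-\dim G$.
  \item If $M$ has no isotropic orbit and $\dim G>3$, then $f^*=0$ for all $k>\dim B-\dim G+1$.
  \item In the remaining case, $G$ is $\SU(2)$ or $\SO(3)$ and $M$ is of Boothby--Wang type.
  \end{enumerate}
  If $G$ has a root subgroup isomorphic to $\SU(2)$, then \textup{(1)} and \textup{(2)} hold for every $2$-type $K$.
\end{theorem}

For smooth actions of semisimple groups, Browder and Hsiang \cite{BH} showed that the rational cohomology of the fundamental group factors through the orbit space. This bounds the degrees in which it survives by $\dim M-\dim G$. In case (1), the contact condition lowers the bound to $\dim M-2\dim G$.

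A closed oriented manifold is \textbf{rationally essential} if some map to an aspherical complex is non-zero on top-degree cohomology. Aspherical manifolds and manifolds of positive simplicial volume are examples. Taking $k=\dim B$ in the theorem, and using Lemma~\ref{lem:cross} for the converse, we obtain the following.

\begin{coro}\label{cor:essential}
  Let $G$ be non-abelian and let $B$ be closed, connected and rationally essential. A principal $G$-bundle over $B$ carries an invariant contact structure if and only if $\dim G=3$ and the bundle reduces to a circle bundle whose Euler class contains a symplectic form.

  If $G$ has a root subgroup $\SU(2)$, the same holds whenever some class in $H^2(B)$ has a non-zero power in the top degree.
\end{coro}

The next consequence has no freeness assumption. It is proved in Section~\ref{sec:appl}.

\begin{coro}\label{cor:nosym}
  Let $A$ be a closed aspherical manifold of dimension $2m\ge4$. Every compact connected Lie group that acts effectively on $A\times\S^3$ and preserves a contact structure is a torus.
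\end{coro}

Sweeping out a manifold by holomorphic spheres that start in a standard end is the method of Gromov, Eliashberg, Floer and McDuff \cite{McD90,McD91}. The point here is that a non-abelian symmetry produces such an end by itself. No tightness or fillability is assumed.

\subsection{Examples}

\begin{example}[sharpness]
  Let $W$ be a Liouville domain. After rounding corners, the boundary of $W\times\D T^*G$ is a free contact $G$-manifold. It has isotropic orbits over $\partial W$, and $B=\partial(W\times\D^{\dim G})$. In every odd dimension there is a closed aspherical manifold $Y$ for which $W=[0,1]\times Y$ is a Liouville domain \cite{MNW}. Then $B=Y\times\S^{\dim G}$. So the bound in (1) is sharp for every $G$ and every dimension in which isotropic orbits can occur.
\end{example}

\begin{example}[failure of the $h$-principle]
  Let $G$ be non-abelian, $n\ge3$, and $n+\dim G$ odd. Then $\T^n\times G$ has an invariant parallelization, and hence an invariant almost contact structure. By Corollary~\ref{cor:essential} it has no invariant contact structure. Indeed, a bundle of Boothby--Wang type has a characteristic class equal to $[\omega]^2$, so it is non-trivial when $\dim B\ge4$.

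  The obstruction remains if a moment map is included in the formal data. Let $\dim G=3$ and $m\ge2$, and take $W=\D^{2m-2}$ in the previous example, so that $B=\S^{2m}$. At a point of $X$, form the connected sum with $Y=\T^{2m}\#(\S^2\times\S^{2m-2})$. This is a hypersurface in $\R^{2m+1}$ with Gauss map of degree $\chi(Y)/2=1$. Hence $T(X\#Y)$ is the pull-back of $TX$ under the collapsing map. The moment map, the circle bundle $R$ and the non-degenerate $2$-form $\omega$ therefore all extend over $Y$, but no invariant contact structure exists on $Y\times G$.
\end{example}

\begin{example}\label{ex:books}
  The generalized Dehn twist $\tau$ of $T^*\S^3$ is $\SO(4)$-equivariant, and $\SU(2)\subset\SO(4)$ acts freely on $T^*\S^3$. So the open book $M_k$ with page $\D T^*\S^3$ and monodromy $\tau^k$, $k\in\Z$, is a free contact $\SU(2)$-manifold of dimension $7$. The zero sections of the pages are isotropic orbits. For $k\ge1$ it is the Brieskorn manifold with exponents $(k,2,2,2,2)$ \cite{vKN}. We return to this example in Section~\ref{sec:dehn}.
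\end{example}

\subsection{Isotropic orbits}\label{sec:isotropic}

In this section and the next, $L$ is a compact connected group with a normal subgroup $H\cong\SU(2)$ or $\SO(3)$ such that $S=L/H$ is a torus, possibly trivial. Let $M$ be a free contact $L$-manifold of dimension $2m+3$, and put $Q=M/H$. The symbols $\mu,Z,N,R,X,\omega$ refer to the action of $H$, and we assume $Z\ne\emptyset$. The torus $S$ acts freely on $Q$ and on $(X,\omega)$.

The form $\beta=\alpha|_{TZ}$ descends to $N$. The following normal form is known \cite{Loose}. We include the proof, since we also need its contact criterion.

\begin{lemma}\label{lem:normal}
  The form $\beta$ is a contact form on $N$. Let $\vartheta$ be any $L$-invariant connection on the $H$-bundle $Z\to N$. After multiplying $\alpha$ by a positive invariant function, a neighborhood of $Z$ can be identified $L$-equivariantly with $Z\times\{\nu\in\h^*:\abs\nu<\epsilon\}$ in such a way that
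  \begin{equation}\label{eq:normal}
    \alpha=\beta+\pairing{\nu}{\vartheta}\;.
  \end{equation}
  Conversely, this form is contact near $Z$ for every contact form $\beta$ on $N$ and every connection $\vartheta$.
\end{lemma}
\begin{proof}
  First choose the identification so that $\mu=\nu$. Let $\gamma$ be any invariant $1$-form with moment map $\nu$. At a point of $Z$, contract $\gamma\wedge d\gamma^{m+1}$ with the three generators of $H$. By \eqref{eq:moment}, the result is
  $$
  \pm(m+1)m(m-1)\;d\nu_1\wedge d\nu_2\wedge d\nu_3\wedge\gamma\wedge d\gamma^{m-2}\;.
  $$
  So $m\ge2$, and $\gamma$ is contact along $Z$ if and only if $\gamma|_{TZ}$ descends to a contact form on $N$. This proves the first and the last claim.

  It also shows that the linear path $\alpha_t$ from $\alpha$ to the right side of \eqref{eq:normal} consists of contact forms near $Z$. Its Gray vector field $V_t$ is invariant. Along $Z$ it satisfies
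  $$
  d\pairing{\nu}{\eta}(V_t)=d\alpha_t(V_t,\eta_M)=-\dot\alpha_t(\eta_M)=0\;,
  $$
  so it is tangent to $Z$. Its flow therefore exists up to time $1$ near $Z$.
\end{proof}

Put $s=1/r$. By \eqref{eq:normal}, $X$ is the union of a compact set and an end $(s_0,\infty)\times Z/\S^1$, on which
\begin{equation}\label{eq:end}
  \theta=s\beta+\pairing{\zeta}{\vartheta},\qquad \omega=d(s\beta)+\Omega,\qquad\Omega=d\pairing{\zeta}{\vartheta}\;.
\end{equation}
The end is a bundle of round $2$-spheres
$$
q:\ (s_0,\infty)\times Z/\S^1\longrightarrow(s_0,\infty)\times N\;.
$$
We call its fibres the \textbf{linking spheres}. They are symplectic and have area $d$.

\subsection{Holomorphic spheres}\label{sec:spheres}

Choose an almost complex structure $J_N$ on $(s_0,\infty)\times N$ that is invariant under $S$ and under scaling of $s$, maps $s\partial_s$ to the Reeb field of $\beta$, and restricts to a $d\beta$-compatible structure on $\ker\beta$. On the end of $X$, let $J_0$ be the lift of $J_N$ on the $\vartheta$-horizontal spaces and the positive rotation by $90^\circ$ on the linking spheres. Then $q$ is holomorphic.

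Horizontal and vertical vectors are $\Omega$-orthogonal. For horizontal $v$ we have $d(s\beta)(v,J_0v)=s\abs v^2$ in a scale-invariant metric, and $\Omega$ is bounded in this metric. Hence $\omega$ tames $J_0$ on $\{s\ge s_1\}$ if $s_1$ is large. From now on, all almost complex structures on $X$ are tame and equal to $J_0$ on $\{s\ge s_1\}$.

\begin{lemma}\label{lem:confine}
  A non-constant holomorphic sphere that meets $\{s>s_1\}$, or is contained in $\{s\ge s_1\}$, covers a linking sphere. The linking spheres are regular and have Chern number $2$.
\end{lemma}
\begin{proof}
  The form $-d(ds\circ J_0)=d(s\beta)$ is non-negative on complex lines, so $s$ is subharmonic along holomorphic curves in $\{s>s_1\}$. If a sphere meets this set, the strong maximum principle makes $s$ constant on it. In both cases its projection under $q$ is a holomorphic sphere in an exact symplectic manifold, and so is constant.

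  Since $q$ is holomorphic, the normal Cauchy--Riemann operator of a linking sphere is the standard one on a trivial bundle. This operator is surjective.
\end{proof}

An $S$-invariant almost complex structure need not be generic, so we work with a family. Let $\mathcal E=(\S^{2n+1})^{\dim S}$, with $2n>\dim M$ and the standard free $S$-action. Put $P=\mathcal E/S$, and write $Y_P=Y\times_S\mathcal E$ for an $S$-space $Y$. Then $Q_P$ is a closed connected oriented manifold, whose dimension we call $D$, and $X_P\to P$ is a bundle with fibre $(X,\omega)$. If $S$ is trivial, $P$ is a point and $D=2m$.

Choose a fibrewise almost complex structure on $X_P$ that is generic off $\{s\ge s_1\}$. By a \emph{sphere} we mean an unparametrized holomorphic sphere in a fibre of $X_P\to P$. By Lemma~\ref{lem:confine}, every simple sphere is a linking sphere or passes through the region where perturbations are allowed. The standard transversality theorems \cite[Chapters~3 and~6]{MS}, with $P$ as a parameter space, give:
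\begin{enumerate}
\item[(T1)] Simple spheres of Chern number $c$ form an oriented manifold of dimension $D+2c-6$.
\item[(T2)] Pairs of distinct simple spheres of Chern numbers $c$ and $c'$, with a chosen common point, form a manifold of dimension $D+2(c+c')-8$.
\end{enumerate}

Let $\M$ be the space of simple spheres of area $d$ and Chern number $2$. It has dimension $D-2$. Through each point of $\{s>s_1\}$ passes exactly one of its elements, the linking sphere. All other elements lie in the compact set $\{s\le s_1\}$. Since $[\omega]$ is integral, every non-constant sphere has area at least $1$, and spheres of area $1$ are simple. This is why no virtual techniques are needed.

\begin{lemma}\label{lem:dominate}
  Let $H=\SU(2)$. There are a compact connected oriented manifold $W$ with $\partial W=N_P$, a linear $\D^3$-bundle $E\to W$, and a map $F:\partial E\to Q_P$ of degree $\pm1$. On the sphere bundle $U\subset\partial E$, the map $F$ is the evaluation map of a family of spheres in $X_P$.
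\end{lemma}
\begin{proof}
  Fix $s_2>s_1$. Spheres of area $1$ cannot bubble. By Gromov compactness, the elements of $\M$ that lie in $\{s\le s_2\}$ form a compact manifold with boundary $\{s_2\}\times N_P$. Let $W$ be the union of its components with non-empty boundary, and let $U\to W$ be the universal sphere. Reduce its structure group from $\mathrm{PSL}(2,\C)$ to $\SO(3)$, keeping the round structure over $\partial W$, and let $E$ be the associated $\D^3$-bundle.

  Then $E|_{\partial W}$ is the tubular neighborhood $\{r\le1/s_2\}$ of $N_P$ in $Q_P$. Define $F$ to be the inclusion on this part of $\partial E$ and the evaluation map on $U$. Each point near $N_P$ has exactly one preimage. So $F$ has degree $\pm1$ on every component of $\partial E$, and in particular each component maps onto $Q_P$. It follows that there is only one component, and $W$ is connected.
\end{proof}

The following proposition is the main step. Its proof for $\SO(3)$ compares two marked points on one sphere, as in the divisor relation of Lee and Pandharipande \cite{LP}.

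\begin{propo}\label{prop:inject}
  Let $K$ be an aspherical CW complex, or any $2$-type if $H=\SU(2)$. Let $u\in H^*(Q_P)$ be pulled back by a map $Q_P\to K\times P$ whose second component is the projection. Let $h\in H^2(X_P)$ be non-zero on the linking spheres. If $u|_{X_P}\cup h=0$, then $u=0$.
\end{propo}
\begin{proof}
  \emph{The case $H=\SU(2)$.} Since $W$ is connected and has boundary, it is obtained from $\partial W$ by attaching cells of dimension at least $1$. So $E$ is obtained from $\partial E$ by attaching cells of dimension at least $4$, and the map $\partial E\to K$ extends over $E$. The map $\partial E\to P$ extends too, because it factors through $W$. Hence $F^*u$ is the pull-back of a class $\bar u\in H^*(W)$.

  Integrating $\ev^*(u\cup h)=0$ over the fibres of $U\to W$ gives a non-zero multiple of $\bar u$. So $\bar u=0$. As $F$ has degree $\pm1$, we get $u=0$.

  \emph{The case $H=\SO(3)$.} Using the coordinate $r=1/s$, attach $(-1,0]\times Z/\S^1$ to the end of $X$, and call the resulting manifold $X^+$. The inclusion $X\subset X^+$ is a homotopy equivalence. The inclusion $X\subset Q$ extends to a continuous map $X^+\to Q$ that projects the new part to $N$. So $u$ and $h$ define classes on $X_P^+$, and their product is zero.

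  Let $\Pi$ be the space of triples $(x,y,\gamma)$, where $x\in Q_P$ and $y\in X^+_P$ lie over the same point of $P$, and $\gamma$ is a homotopy class of paths in $Q_P$ from $x$ to the image of $y$. This is a countable covering of the manifold $Q_P\times_PX_P^+$. Let $p_1$ and $p_2$ be the projections to the two factors. The two resulting maps $\Pi\to K$ induce homomorphisms on fundamental groups that are conjugate by $\gamma$. They are homotopic because $K$ is aspherical. The two maps $\Pi\to P$ are equal. Therefore
  \begin{equation}\label{eq:twopoint}
    p_1^*u=p_2^*u\;.
  \end{equation}

  Let $\M_2\to\M$ be the $\S^2\times\S^2$-bundle of spheres with two marked points, which are allowed to coincide. It is an oriented manifold of dimension $D+2$. Joining the marked points by a path in the domain defines an evaluation map $\ev_2:\M_2\to\Pi$.

  We claim that $\ev_2$ is a pseudocycle. By Lemma~\ref{lem:confine} and Gromov compactness, a sequence without accumulation point in $\M_2$ has a subsequence of one of the following kinds.
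  \begin{enumerate}
  \item[(a)] It consists of linking spheres with $s\to\infty$. The limits $(x,y)$ lie in a copy of $(Z/\S^1)_P$, which has dimension $D-1$.
  \item[(b)] It converges to a stable map of total degree two onto a single sphere of area $1$. This sphere has Chern number $1$. By (T1), pairs of points on such spheres depend on $D$ parameters.
  \item[(c)] It converges to a union of two distinct spheres of area $1$, whose Chern numbers add up to $2$. By (T2), pairs of points on such unions depend on $D$ parameters.
  \end{enumerate}
  In each case the classes $\gamma$ also converge, since the domain of the limit is simply connected. So the image of $\ev_2$ is relatively compact. Its limit set lies in the preimage in $\Pi$ of the sets just described, and thus has dimension at most $D$. This proves the claim.

  The pseudocycle defines a class $c\in H_{D+2}(\Pi)$, represented by a cycle that agrees with $\ev_2$ outside an arbitrarily small neighborhood of the limit set \cite{Zinger}. Represent the orientation class $o\in H^D(Q_P)$ by a form supported in a small ball in $\{s_1<s<\infty\}$. No limit point of $\ev_2$ lies over this ball, and over it $p_1\circ\ev_2$ is a bundle whose fibres are the linking spheres. Hence
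  $$
  \pairing{p_1^*o\cup p_2^*h}{c}\ne0\;.
  $$
  If $u\ne0$, Poincar\'e duality gives a class $v$ with $v\cup u=o$. By \eqref{eq:twopoint},
  $$
  p_1^*o\cup p_2^*h=p_1^*v\cup p_2^*(u\cup h)=0\;,
  $$
  a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Statement (3) holds by definition. For (1) and (2), choose a maximal torus $T\subset G$ and a root subgroup $H$, taking $H\cong\SU(2)$ if possible. Put $L=HT$ and $S=L/H$. We write $\mu_G$ for the moment map of $G$, and keep the notation of Section~\ref{sec:isotropic} for $H$, with $\S^1=H\cap T$. Thus $X/S=R/T$.

The set $Z$ is the preimage under $\mu_G$ of the annihilator $\h^\circ\subset\g^*$. It is non-empty in case (1). In case (2) it is non-empty because $\h^\circ\ne0$ and $\mu_G/\abs{\mu_G}$ is surjective. So Proposition~\ref{prop:inject} applies.

We first bound the cohomology of $R/T$. Extend $\zeta$ by zero on $\h^\perp$. The cross-section $R$ is the preimage under $\mu_G/\abs{\mu_G}$ of an open hemisphere in the unit sphere of $\R\zeta\oplus\h^\circ$. The centre of this hemisphere is fixed by $T$. Let $R_0$ be the fibre over the centre. By Lemma~\ref{lem:fibration}, radial parallel transport is a $T$-equivariant deformation retraction of $R$ onto $R_0$. So $R/T$ is homotopy equivalent to the manifold $R_0/T$, whose dimension is
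$$
\dim M-(\dim G-1)-\dim T=\dim B+1-\dim T\;.
$$
This manifold is connected, because $R/T=(M\setminus Z)/L$ and $Z$ has codimension $3$. In case (1) it is non-compact. For $k$ in the range stated in the theorem, we therefore have
\begin{equation}\label{eq:vanish}
  H^{k+\dim G-\dim T}(R/T)=0\;.
\end{equation}

The group $L$ is the stabilizer of a generic covector in $\mathfrak t^*\cap\h^\circ$. So $G/L$ is a coadjoint orbit, of dimension $2j=\dim G-\dim T-2$. Its symplectic class is a real characteristic class of the $S$-bundle $G/H\to G/L$. By rational approximation there is a class $a\in H^2(BS)$ such that $a^j\ne0$ on $G/L$. We use the same letter for the corresponding characteristic class of $Q\to M/L$.

Now let $v\in H^k(K)$, and put $u=f^*v\cup a^j\in H^{k+2j}(M/L)$. Let $h\in H^2(R/T)$ be the Chern class of the line bundle that the root associates with the $T$-bundle $R\to R/T$. It is non-zero on the linking spheres. By \eqref{eq:vanish}, $u\cup h=0$ on $R/T$.

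Pull both classes back by the projection $Q_P\to Q/S=M/L$. On $Q_P$ the class $a$ comes from $P$, so Proposition~\ref{prop:inject} shows that $u$ vanishes there. The projection has $2n$-connected fibres, and hence a section. Thus $u=0$ on $M/L$. Integrating $u$ over the fibres of $M/L\to B$ gives a non-zero multiple of $f^*v$, so $f^*v=0$. \qed

\subsection{Applications}\label{sec:appl}

\begin{proof}[Proof of Corollary~\ref{cor:nosym}]
  Otherwise $G=\SU(2)$ acts non-trivially on $M=A\times\S^3$ and preserves a contact form. In particular $A$ is orientable. Let $u\in H^{2m}(M;\Z)$ and $v\in H^3(M;\Z)$ be the pull-backs of the orientation classes of the two factors.

  The action lifts to the universal cover $\widetilde M$ and commutes with $\pi=\pi_1(A)$. The group $\pi$ acts properly on $\widetilde M/G$, and freely because it is torsion-free. So the projection $M\to A$ factors through $M/G$ up to homotopy, and $u$ comes from $M/G$. In particular $\dim M/G=2m$, and the principal stabilizer $\Gamma$ is finite.

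  The principal stratum of $M/G$ is connected, and its complement has smaller dimension. Hence $u$ is an integer multiple of the Poincar\'e dual of a principal orbit. Since $u\cup v$ generates $H^{2m+3}(M;\Z)$, the class $v$ evaluates to $\pm1$ on a principal orbit. It thus evaluates to $\pm\abs\Gamma$ on every orbit map $G\to M$, as these maps are all homotopic. So every stabilizer is finite and has order dividing $\abs\Gamma$. This means that all orbits are principal.

  Suppose that $\mu(z)=0$ for some $z$. As in Lemma~\ref{lem:fibration}, $d\mu$ maps the slice at $z$ onto $\g^*$. The stabilizer acts trivially on the slice, hence on $\g^*$, so $\Gamma\subset\{\pm1\}$. Then $G/\Gamma$ acts freely, and Theorem~\ref{thm:main}(1) gives $u=0$ rationally. This is a contradiction.

  So $\mu$ has no zero. Then $M=G\times_{\S^1}R$, the circle $\S^1/\Gamma$ acts freely on $R$, and the proof of Lemma~\ref{lem:cross} gives a symplectic form $\omega$ on the closed $2m$-manifold $R/\S^1$. In $H^*_G(M)=H^*(R/\S^1)$, the class $c_2$ is a non-zero multiple of $[\omega]^2\ne0$. On the other hand, $v$ is non-zero on the fibre of the $\S^3$-bundle $M\times EG\to M\times_GEG$. The Gysin sequence gives $c_2=0$, again a contradiction.
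\end{proof}

The spheres also give an obstruction for highly connected bases.

\begin{propo}
  Let $M$ be a free contact $\SU(2)$-manifold with $\dim B>0$ and $c_2=0$ in $H^4(B)$. Then $B$ has signature zero. For instance, $\mathbb{HP}^2\times\SU(2)$ has no invariant contact structure.
\end{propo}
\begin{proof}
  We may assume that $4$ divides $\dim B$. The class $h=[\omega]$ satisfies $h^2=-c_2=0$ on $X$, so $Z\ne\emptyset$. Apply Lemma~\ref{lem:dominate} with $S$ trivial, and put $X_2=\{r\ge1/s_2\}$. For a compact manifold $Y$, let $I(Y)$ be the image of $H^*(Y,\partial Y)$ in $H^*(Y)$.

  By the Leray--Hirsch theorem, $I(U)=I(W)\otimes\Q[h]/(h^2)$. So multiplication by $h$ satisfies $\ker h=\im h$ on $I(U)$. Since $\ev:U\to X_2$ has degree $\pm1$, the $\Q[h]$-module $I(X_2)$ is a direct summand of $I(U)$. Hence $\ker h=\im h$ on $I(X_2)$ as well.

  The cup product pairing on $I(X_2)$ is non-degenerate, and the annihilator of $\im h$ is $\ker h$. So $X_2$ has signature zero. The rest of $B$ is an oriented $\D^3$-bundle, whose intersection form vanishes. Novikov additivity completes the proof.
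\end{proof}

\begin{remark}
  We do not know whether Theorem~\ref{thm:main} extends to actions that are not free. In that case $X$ is an orbifold, and the linking spheres need not have area close to the minimum.
\end{remark}

\section{$7$-dimensional free contact $\SU(2)$- and $\SO(3)$-manifolds}

Let $G$ be $\SU(2)$ or $\SO(3)$, and let $\dim M=7$. Orient $B$ by $\omega^2$. Define $e(M)$ to be $-\pairing{c_2}{[B]}$ for $\SU(2)$ and $\pairing{p_1}{[B]}$ for $\SO(3)$. In both cases the characteristic class equals $c_1^2$ wherever the bundle reduces to $\S^1$.

\begin{theorem}\label{thm:seven}
  The $7$-dimensional free contact $G$-manifolds that are not of Boothby--Wang type are classified up to equivariant contactomorphism by the following integers. All values allowed by the list occur.
  \begin{itemize}
  \item The number $b\ge1$ of components of $\mu^{-1}(0)$.
  \item Two numbers $g\ge0$ and $\ell\ge0$, determined by an oriented diffeomorphism
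    $$
    B\;\cong\;\#_{2g+b-1}(\S^1\times\S^3)\ \#\ \ell\,\CPbar\;.
    $$
    For $\SU(2)$ one has $\ell=0$.
  \item The number $e(M)$. It is arbitrary for $\SU(2)$, and congruent to $-\ell$ modulo $4$ for $\SO(3)$.
  \end{itemize}
\end{theorem}

An equivariant contactomorphism multiplies $\mu$ by a positive function, so it preserves $Z$, $R$ and $\omega$. The listed numbers are therefore invariants. The rest of the proof takes up the next three sections.

\subsection{The ruling}

The manifold $N$ consists of $b$ circles. Rescale $\alpha$ so that $\beta=dt$ on each of them, with $t\in\S^1$. Trivialize $Z=N\times G$ and let $\vartheta$ be the trivial connection. By \eqref{eq:end}, $X$ has $b$ ends of the form $(s_0,\infty)\times\S^1\times\S^2$, and on each of them $\omega$ is the sum of $ds\wedge dt$ and an area form on $\S^2$.

For $G=\SO(3)$ we need a model for singular fibres. Blow up $\C\times\CP1$ at a point over $0$, and choose a toric K\"ahler form for which the regular fibres of the projection $f_0$ to $\C$ have area $2$ and the exceptional sphere has area $1$. The \textbf{nodal model} is the preimage under $f_0$ of a small disc around $0$, together with its prequantization bundle and connection. These are unique up to isomorphism, since the model is simply connected.

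\begin{defi}
  A \textbf{ruling of type $(g,b,\ell)$} consists of a circle bundle $R\to X$ and a proper map $f:X\to\Sigma$ to a connected oriented surface of genus $g$ with $b$ cylindrical ends, with the following identifications.
  \begin{itemize}
  \item Over each end, $R=(s_0,\infty)\times\S^1\times G$, and $f$ is the projection to the first two factors.
  \item Over $\ell$ disjoint discs, $R\to X\to\Sigma$ is the nodal model. We require $\ell=0$ if $G=\SU(2)$.
  \end{itemize}
  Away from the centres of the discs, $R\to\Sigma$ is required to be a locally trivial bundle whose fibre is the $\S^1$-manifold $G$.

  A connection on $R$ is \textbf{admissible} if it is the model connection near the singular fibres, its curvature is positive on the regular fibres, and far out on each end it equals $s\,dt+\pairing{\zeta}{\vartheta}$ for some connection $\vartheta$ on $\S^1\times G\to\S^1$.
\end{defi}

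The next lemma is a relative version of McDuff's structure theorem for ruled surfaces \cite{McD90}. Its proof uses positivity of intersections, the adjunction formula and automatic transversality, all of which can be found in \cite{Wendl}.

\begin{lemma}\label{lem:ruling}
  The cross-section $R\to X$ carries a ruling for which $\theta$ is admissible.
\end{lemma}
\begin{proof}
  Let $A$ be the homology class of a linking sphere in one of the ends. Call a pair of embedded symplectic spheres a \emph{cross} if both have area $1$ and square $-1$, they meet once, transversely and positively, and their classes add up to $A$. Crosses can exist only if $d=2$. The number of pairwise disjoint crosses is at most $b_2(X)$. Choose a disjoint family with the largest possible number $\ell$ of members.

  After a small isotopy, the two spheres of each cross meet $\omega$-orthogonally \cite{Gompf}. The symplectic germ of an orthogonal configuration of surfaces is determined by its graph and by the genera, squares and areas of its components \cite{GS}. So each cross has a closed neighborhood that is a nodal model. Take $s_1$ so large that these neighborhoods avoid $\{s\ge s_1\}$. Choose $J$ to be standard on the models and on $\{s\ge s_1\}$, and generic elsewhere. A sphere of area $1$ that is contained in a model is a component of its singular fibre. Any other sphere of area $1$ passes through the generic region. By (T1), every sphere of area $1$ thus has Chern number at least $1$.

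  Suppose that a sequence of simple spheres of class $A$ in a compact set degenerates. Then $d=2$, and $A=A_1+A_2$ for the classes of two intersecting spheres $C_1$ and $C_2$ of area $1$, which may coincide. Both have Chern number $1$. Both miss the linking spheres far out, so $A\cdot A_i=0$ and $A_i^2=-A_1\cdot A_2$. By the adjunction formula, $A_i^2$ is odd and at least $-1$, with equality only if $C_i$ is embedded. If $C_1=C_2$, we would get $A_1^2=0$, which is impossible. Hence $A_1\cdot A_2\ge1$, and $C_1\cup C_2$ is a cross. By positivity of intersections, it is either one of the chosen crosses or disjoint from all of them. Maximality excludes the second possibility.

  Since $A^2=0$ and $c_1(A)=2$, the simple spheres of class $A$ are embedded, pairwise disjoint, and disjoint from the crosses. By automatic transversality they foliate an open subset of the complement of the crosses. This subset is also closed in the complement, by Lemma~\ref{lem:confine} and the previous paragraph. The complement is connected, so the spheres fill it. In the models the leaves are the fibres of $f_0$, and in all ends they are the linking spheres. Let $\Sigma$ be the space of leaves, completed by one point for each cross, and let $f$ be the projection.
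\end{proof}

We can now determine $B$. Blowing down one sphere in each cross gives $B=B_0\,\#\,\ell\,\CPbar$. Here $B_0$ is obtained from an $\S^2$-bundle over a compact surface $\overline\Sigma$, with genus $g$ and $b$ boundary circles, by filling in $b$ copies of $\S^1\times\D^3$. By Smale's theorem $\mathrm{Diff}^+(\S^2)\simeq\SO(3)$ \cite{Smale}, the bundle is linear relative to the boundary. So $B_0$ bounds an oriented $\D^3$-bundle over $\overline\Sigma$, which is trivial because $b\ge1$. Hence
$$
B_0=\partial(\overline\Sigma\times\D^3)=\#_{2g+b-1}(\S^1\times\S^3)\;.
$$

For $\SO(3)$, the class $w_2$ of the bundle $M\to B$ takes the value $1$ on each of the $\ell$ exceptional spheres, since they have area $1$. So it equals $w_2(B)$. The class $p_1$ is congruent modulo $4$ to the Pontryagin square of $w_2$ \cite{DW}, which gives $e(M)\equiv-\ell\pmod4$.

\subsection{Equivalence between $7$-manifolds}

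Every ruling defines a closed $G$-manifold $M$, obtained by gluing $G\times_{\S^1}R$ to $b$ copies of $\S^1\times G\times\{\abs\nu<\epsilon\}$ by $r=1/s$. For the ruling of Lemma~\ref{lem:ruling}, this is the manifold we started with. The next lemma uses Thurston's trick \cite{Thurston}.

\begin{lemma}\label{lem:convex}
  The $G$-manifold of a ruling carries an invariant contact structure with cross-section $R$. Any two admissible connections with symplectic curvature define equivariantly isotopic contact structures on it.
\end{lemma}
\begin{proof}
  Admissible connections form a convex set. The set is non-empty, as one sees with a partition of unity on $\Sigma$. Choose a $1$-form $\lambda$ on $\Sigma$ with $d\lambda>0$ that equals $s\,dt$ on $\{s\ge s_2\}$, for some large $s_2$. This is possible because $\Sigma$ is connected and the boundary integral $b\,s_2$ is positive.

  Let $\theta$ be admissible with curvature $\omega$, and let $\kappa\ge0$. The square of the curvature of $\theta+\kappa f^*\lambda$ is
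  $$
  \omega^2+2\kappa\,\omega\wedge f^*d\lambda\;.
  $$
  The form $\omega\wedge f^*d\lambda$ is positive except at the critical points of $f$, where it vanishes. The form $\omega^2$ is positive near these points and far out on the ends. So the sum is positive for large $\kappa$, uniformly for $\theta$ in a line segment. If $\omega$ is symplectic, it is positive for all $\kappa\ge0$.

  Whenever the sum is positive, formula \eqref{eq:flowout}, with $r=1/s$ on the ends, defines an invariant contact form on $G\times_{\S^1}R$. Near $Z$ this form is $(1+\kappa)\,dt+\pairing{\nu}{\vartheta}$. By Lemma~\ref{lem:normal}, it extends to a contact form on $M$. This proves existence.

  If $\theta_0$ and $\theta_1$ are admissible and have symplectic curvature, take $\kappa$ large and follow the polygonal path through
  $$
  \theta_0,\qquad\theta_0+\kappa f^*\lambda,\qquad\theta_1+\kappa f^*\lambda,\qquad\theta_1\;.
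  $$
  It gives a path of invariant contact forms on $M$, and Gray's theorem gives an equivariant isotopy.
\end{proof}

It remains to compare rulings. Let $\mathcal A$ be the group of $\S^1$-equivariant diffeomorphisms of $G$. It is an extension of $\mathrm{Diff}^+(\S^2)$ by $C^\infty(\S^2,\S^1)\simeq\S^1$. Left multiplication by $\S^1$ and right multiplication by $G$ generate a subgroup $\widehat G\subset\mathcal A$, which is $\U(2)$ for $G=\SU(2)$ and $\S^1\times\SO(3)$ for $G=\SO(3)$. This subgroup is an extension of $\SO(3)$ by $\S^1$. By Smale's theorem, the inclusion $\widehat G\subset\mathcal A$ is a homotopy equivalence.

Given $c\in\pi_1(\widehat G)$, we can \textbf{twist} a ruling by cutting out the part over a disc of regular values and regluing it by $c$. Let $k(c)$ be the image of $c$ in $\pi_1(\widehat G)/\pi_1(G)\cong\Z$.

\begin{lemma}\label{lem:twist}
  Twisting by $c$ changes $e(M)$ by $\pm d^2k(c)$.
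\end{lemma}
\begin{proof}
  Characteristic numbers are additive under cutting and pasting. So the change is the number $c_1^2$ of the circle bundle over the $\S^2$-bundle over $\S^2$ that is obtained by clutching with $c$.

  For $\SU(2)$, this is the tautological bundle over the projectivization of a rank $2$ bundle of degree $\pm k(c)$. Hence $c_1^2=\pm k(c)$. For $\SO(3)$, the class $c_1$ is, up to signs, the sum of the vertical Euler class and $k(c)$ times the fibre class. Both classes have square zero and their product is $2$. Hence $c_1^2=\pm4k(c)$.
\end{proof}

Now let $M$ and $M'$ have the same invariants, and choose rulings as in Lemma~\ref{lem:ruling}. They have the same type $(g,b,\ell)$. Identify them over the ends and over small discs around the critical values, and extend this identification to a diffeomorphism $\Sigma\to\Sigma'$.

Over the remaining compact connected surface, $R$ and $R'$ are $\mathcal A$-bundles. The only obstruction to extending the isomorphism from the boundary is an element $c\in\pi_1(\widehat G)$, and $R'$ is the twist of $R$ by $c$. Since $e(M)=e(M')$, Lemma~\ref{lem:twist} shows that $c$ lies in $\pi_1(G)$. We can cancel it by changing the identification at one end by the gauge transformation $(t,g)\mapsto(t,g\gamma(t))$, for a suitable loop $\gamma$ in $G$. This transformation extends over the isotropic orbits and preserves admissibility.

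We obtain an equivariant diffeomorphism $M\to M'$ under which both contact structures come from admissible connections on the same ruling. By Lemma~\ref{lem:convex}, it is equivariantly isotopic to a contactomorphism.

\subsection{Construction of $7$-manifolds}

Let $(g,b,\ell)$ be given, with $\ell=0$ if $G=\SU(2)$. Place the standard pieces over the ends of a surface $\Sigma$ and over $\ell$ discs. Since $\mathcal A$ is connected, the resulting bundles over the boundary circles are trivial, and they extend to a ruling. By Lemma~\ref{lem:convex}, its $G$-manifold carries an invariant contact structure, whose zero level has $b$ components. By Lemma~\ref{lem:twist}, twisting realizes every value of $e$ in one residue class modulo $d^2$. For $\SO(3)$ we saw that this is the class of $-\ell$. This completes the proof of Theorem~\ref{thm:seven}. \qed

\medskip

Over a closed connected oriented $4$-manifold, $\SU(2)$-bundles are classified by $c_2$, and $\SO(3)$-bundles by $w_2$ and $p_1$ \cite{DW}. So the theorem solves the existence problem in this dimension.

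\begin{coro}
  A principal $G$-bundle over a closed connected $4$-manifold $B$ carries an invariant contact structure if and only if one of the following holds.
  \begin{enumerate}
  \item The bundle reduces to a circle bundle whose Euler class contains a symplectic form.
  \item $G=\SU(2)$, and $B$ is diffeomorphic to $\#_n(\S^1\times\S^3)$ for some $n\ge0$.
  \item $G=\SO(3)$, the bundle has $w_2=w_2(B)$, and $B$ is diffeomorphic to $\#_n(\S^1\times\S^3)\,\#\,\ell\,\CPbar$ for some $n,\ell\ge0$.
  \end{enumerate}
\end{coro}

The examples with $\ell>0$ show that the last statement of Theorem~\ref{thm:main} does not hold for $\SO(3)$.

\subsection{Relation with generalized Dehn twists}\label{sec:dehn}

\begin{bookexample}[cont.]
  The open books $M_k$ are simply connected, so their invariants are $g=0$ and $b=1$. Thus $M_k$ is a principal bundle over $\S^4$, and the Gysin sequence gives $H_3(M_k;\Z)=\Z/e(M_k)\Z$. The variation map of $\tau^k$ is multiplication by $\pm k$, so this group is also $\Z/k\Z$. Hence $\abs{e(M_k)}=\abs k$.

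  Reversing the direction of the open book gives an equivariant, orientation-reversing diffeomorphism from $M_k$ to $M_{-k}$. So $e(M_{-k})=-e(M_k)$. By Theorem~\ref{thm:seven}, every simply connected $7$-dimensional free contact $\SU(2)$-manifold with an isotropic orbit is equivariantly contactomorphic to exactly one $M_k$. Up to sign, $e$ counts the Dehn twists, as the Dehn--Euler number of \cite{Nie} does in dimension $5$.
\end{bookexample}

\begin{coro}
  A free smooth $\SU(2)$-action on a homotopy $7$-sphere preserves a contact structure if and only if it is smoothly conjugate to the Hopf action on $\S^7$. Up to equivariant contactomorphism, the Hopf action preserves exactly two contact structures: the standard one and an overtwisted one.
\end{coro}
\begin{proof}
  The orbit space is a homotopy $4$-sphere, so it is not symplectic, and $c_2=\pm1$. By Theorem~\ref{thm:seven}, an invariant contact structure exists if and only if the orbit space is diffeomorphic to $\S^4$, in which case the bundle is the Hopf bundle. The contact manifold is then $M_1$ or $M_{-1}$. The first is the standard sphere. The second is a negative stabilization, and so is overtwisted \cite{CMP}.
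\end{proof}

Every homotopy $4$-sphere is the orbit space of such an action, namely on its principal bundle with $c_2=1$. It is therefore diffeomorphic to $\S^4$ exactly when this bundle carries an invariant contact form.

\end{document}
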